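\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\nG}{\overline{\Gamma}}
\newcommand{\nd}{\overline{d}}

\title{Exact Vertex Stability for Tur\'an's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K_{r+1}$-free graph with nearly as many edges as the Tur\'an graph becomes $r$-partite after the removal of a few vertices. We determine how many vertices may be needed, for every $r$ and every average degree above the Andr\'asfai--Erd\H{o}s--S\'os threshold $\frac{3r-4}{3r-1}n$. The worst graphs come from blowups of the pentagon. We also prove an inequality that holds at all densities: a $K_{r+1}$-free graph with $n$ vertices and $e$ edges can be made $\lceil 1.71r\rceil$-partite by removing at most $(1+\sqrt2)\bigl(\sqrt{r(n^2-2e)}-n\bigr)$ vertices. The constant is best possible, and the inequality interpolates between Tur\'an's Theorem and the Ramsey--Tur\'an theorem of Erd\H{o}s and S\'os.
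\end{abstract}

\section{Introduction}

By Tur\'an's Theorem \cite{T}, the densest $K_{r+1}$-free graph on $n$ vertices is the complete $r$-partite graph whose parts are as equal as possible. Its number of edges, $t_r(n)$, satisfies
\begin{equation}\label{eq:turan}
0\le \frac{r-1}{2r}n^2-t_r(n)\le \frac r8,
\end{equation}
with equality on the left when $r$ divides $n$. Let us call $t=\frac{r-1}{2r}n^2-e(G)$ the \emph{deficiency} of an $n$-vertex $K_{r+1}$-free graph $G$. Erd\H{o}s and Simonovits \cite{E67,S68} discovered that graphs of small deficiency are nearly $r$-partite, and much later work has gone into making this precise.

One way of doing so is to count the \emph{edges} that have to be deleted. F\"uredi \cite{F15} showed that $t$ edges always suffice. The exact answer was found by Erd\H{o}s, Gy\H{o}ri and Simonovits \cite{EGS} for $r=2$ and $t\le n^2/20$. For general $r$, it was conjectured by Balogh, Clemen, Lavrov, Lidick\'y and Pfender \cite{BCLLP}, and established by Kor\'andi, Roberts and Scott \cite{KRS} for $t<r^{-60}n^2$.

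In this paper we count the \emph{vertices} that have to be deleted, so we are looking for a large \emph{induced} $r$-partite subgraph. Finding such a subgraph is an early step in many stability arguments, including those in \cite{BCLLP,KRS,PSS}. Edge stability does not provide one, as a perfect matching has very few edges but touches every vertex. Let $\tau_\ell(G)$ be the least number of vertices whose removal leaves $G$ $\ell$-partite. Under a minimum degree condition, the problem has a well-known solution.

\begin{thm}[Andr\'asfai--Erd\H{o}s--S\'os \cite{AES}]\label{thm:aes}
Let $r\ge2$. An $n$-vertex $K_{r+1}$-free graph $G$ of minimum degree greater than $\frac{3r-4}{3r-1}n$ has $\tau_r(G)=0$.
\end{thm}

Less is known if we only control the number of edges. Brouwer \cite{B81} found the maximum size of a $K_{r+1}$-free graph with $\tau_r(G)\ge1$, and Ren, Wang, Wang and Yang \cite{RWWY} did the same for triangle-free graphs with $\tau_2(G)\ge4$ and $n\ge90$. Popielarz, Sahasrabudhe and Snyder \cite{PSS} proved that $\tau_r(G)=O_r(t/n)$ when $t$ is at most a small multiple of $n^2/r^3$, and the bound $O(r^2t/n)$ appears in \cite{BCLLP} for a smaller range of $t$. Kelly and Postle \cite{KP} obtained a local result, which finds one independent set resembling a part of the Tur\'an graph. Very recently, Wang \cite{W26} proved a weighted vertex-deletion inequality, and asked how far its coefficient can be improved.

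Our main result solves the problem whenever the \emph{average} degree is above the threshold of Theorem~\ref{thm:aes}. It does not require $n$ to be large.

\begin{thm}\label{thm:main}
Let $r\ge2$ and $0\le k\le \frac{n}{3r-1}$. If $G$ is a $K_{r+1}$-free graph on $n$ vertices with $\tau_r(G)\ge k$, then
\[
e(G)\le \frac{r-1}{2r}(n+k)^2-k(n-k).
\]
If $k$ is an integer, then there is such a graph with $t_r(n+k)-k(n-k)$ edges.
\end{thm}

By \eqref{eq:turan}, this gives the exact maximum if $r\le7$ or $r$ divides $n+k$, and determines it to within $r/8$ edges in all other cases. The extremal graphs are among the pentagonal Tur\'an graphs of \cite{KRS}. At $k=\frac n{3r-1}$, they become the regular graphs that show Theorem~\ref{thm:aes} to be tight. Solving for $k$, we see that every $K_{r+1}$-free graph of average degree greater than $\frac{3r-4}{3r-1}n$ satisfies
\[
\tau_r(G)\le \frac{n-\sqrt{n^2-2r(3r-1)t}}{3r-1}=\Bigl(1+O\Bigl(\frac{r^2t}{n^2}\Bigr)\Bigr)\frac{rt}{n}.
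\]
The case $r=2$, $k=n-2s$ also strengthens a theorem of Andr\'asfai \cite{A62}, by which a triangle-free graph of independence number at most $s$ has at most $n^2-4ns+5s^2$ edges when $2n/5\le s\le n/2$.

Our second result has no density assumption at all. It is sharp if we allow the remaining graph to have somewhat more than $r$ parts.

\begin{thm}\label{thm:all}
Let $r\ge2$ and $\ell\ge(1+1/\sqrt2)r$ be integers. Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:all}
n^2-2e(G)\ge\frac1r\Bigl(n+(\sqrt2-1)\,\tau_\ell(G)\Bigr)^2.
\end{equation}
For no $r$ and $\ell$ can $\sqrt2-1$ be replaced by a larger constant. If $\ell=r$, then the inequality holds with $(\sqrt{13}-3)/2$ in place of $\sqrt2-1$.
\end{thm}

Dropping the term $\tau_\ell(G)$ from \eqref{eq:all} gives Tur\'an's bound. At the other extreme, if $G$ has independence number $o(n)$, then $\tau_\ell(G)=n-o(n)$, and we get $e(G)\le\frac{r-2}{2r}n^2+o(n^2)$. For even $r$, this is the Ramsey--Tur\'an theorem of Erd\H{o}s and S\'os \cite{ES}. In fact, \eqref{eq:all} is asymptotically tight at $\lfloor r/2\rfloor+1$ different densities, which is enough to describe the whole picture for large $r$. Let $g_{r,\ell}(n,t)$ be the maximum of $\tau_\ell(G)$ over the $n$-vertex $K_{r+1}$-free graphs of deficiency at most $t$.

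\begin{cor}\label{cor:profile}
Fix $r\ge2$, $\ell\ge(1+1/\sqrt2)r$ and $s>0$. As $n\to\infty$,
\[
\frac1n\, g_{r,\ell}\Bigl(n,\frac{sn^2}{r}\Bigr)=\min\Bigl\{1,\ (1+\sqrt2)\bigl(\sqrt{1+2s}-1\bigr)\Bigr\}+O(1/r)+o(1),
\]
where the implied constant is absolute.
\end{cor}

We expect \eqref{eq:all} to hold for $\ell=r$ as well, but we have not been able to prove this. In particular, we do not settle the question from \cite{W26}, and we do not claim that our constant for $\ell=r$ improves on the one obtained there.

\medskip

Section~\ref{sec:tools} explains the method and sets up the lemmas shared by the two proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:all} and Corollary~\ref{cor:profile} in Section~\ref{sec:all}. Section~\ref{sec:conclusion} lists some questions that remain open.

All graphs are finite and simple, and the parts of an $\ell$-partite graph may be empty. We write $V$ for the vertex set of $G$, and $\nG(v)$ for the set of vertices that are not adjacent to $v$. Note that $v\in\nG(v)$, so each vertex is a non-neighbor of itself. A \emph{maximum clique} is a clique with as many vertices as possible. Finally, $z_+=\max\{z,0\}$.

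\section{Overview and tools}\label{sec:tools}

The usual way of finding a large induced $r$-partite subgraph is to remove vertices of low degree until Theorem~\ref{thm:aes} applies. This is too wasteful for our purposes, and we do not use Theorem~\ref{thm:aes} at all. Instead, we put weights on the vertices, and maximize a function that rewards both the edges and the distance from being $r$-partite. At the maximum, there is a random optimal set $R$ of deleted vertices such that the degree of each vertex is determined by its probability of lying in $R$.

We then take a maximum clique whose vertices are as unlikely to lie in $R$ as possible. This clique defines an induced $r$-partite subgraph of its own, which we compare with $G-R$. For Theorem~\ref{thm:main}, the comparison shows that the clique is never hit by $R$. For Theorem~\ref{thm:all}, an averaged statement is enough.

Optimizing over vertex weights goes back to Motzkin and Straus \cite{MS}. The idea of using such an optimization to obtain an averaged form of Fajtlowicz's bound \cite{Fa} on the independence number appears in the work of Abiad, Kumar and Pragada \cite{AKP}.

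\medskip

A \emph{weighting} of $G$ is a vector $x\in\bR_{\ge0}^V$. We write $x(S)=\sum_{v\in S}x_v$, and define
\[
n(x)=x(V),\qquad \nd(v)=x(\nG(v)),\qquad m(x)=\sum_{v\in V}x_v\nd(v).
\]
A set $R\subseteq V$ is an \emph{$\ell$-transversal} if $G-R$ is $\ell$-partite. Let $\tau_\ell(x)$ be the least weight of an $\ell$-transversal, and call the transversals of this weight \emph{optimal}. If $G$ has $n$ vertices, all of weight $w$, then
\begin{equation}\label{eq:const}
n(x)=wn,\qquad m(x)=w^2\bigl(n^2-2e(G)\bigr),\qquad \tau_\ell(x)=w\tau_\ell(G).
\end{equation}

\begin{thm}[Motzkin--Straus \cite{MS}]\label{thm:ms}
Every weighting of a $K_{r+1}$-free graph satisfies $n(x)^2\le r\,m(x)$.
\end{thm}

Let $\Phi\colon[0,\infty)\to\bR$ be a nondecreasing function with $\Phi(0)=0$ and a bounded continuous derivative. We will maximize functions of the form
\begin{equation}\label{eq:F}
F(x)=2n(x)-m(x)+\Phi(\tau_\ell(x)).
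\end{equation}
The maximum exists, because $F$ is continuous, $m(x)\ge\sum_vx_v^2$, and the other two terms grow at most linearly. Removing the vertices of weight zero does not affect $n(x)$, $m(x)$ or $\tau_\ell(x)$. So after passing to an induced subgraph, we may assume that the maximum is attained at a positive weighting.

\begin{lem}\label{lem:kkt}
Suppose that a positive weighting $x$ maximizes $F$, and let $\tau=\tau_\ell(x)$ and $a=\Phi'(\tau)/2$. Then there is a random optimal $\ell$-transversal $R$ such that the probabilities $q_v=\bP(v\in R)$ satisfy
\[
\nd(v)=1+aq_v\qquad\text{for every } v\in V.
\]
Moreover, $\sum_vx_vq_v=\tau$ and $m(x)=n(x)+a\tau$.
\end{lem}

\begin{proof}
Let $z\in\bR^V$. For small enough $\varepsilon>0$, the vector $x+\varepsilon z$ is a weighting, and $\tau_\ell(x+\varepsilon z)=\tau+\varepsilon\min_Rz(R)$, where $R$ runs over the transversals that are optimal for $x$. The right derivative of $F(x+\varepsilon z)$ at $\varepsilon=0$ cannot be positive, so
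\[
a\min_Rz(R)\le\sum_vz_v\bigl(\nd(v)-1\bigr).
\]
As $a\ge0$ and $z$ is arbitrary, no hyperplane strictly separates the vector $(\nd(v)-1)_{v\in V}$ from the vectors $a\mathbf 1_R$. It therefore lies in their convex hull, and the coefficients of a convex combination give the distribution of $R$. Finally, $\sum_vx_vq_v=\bE\,x(R)=\tau$, and hence $m(x)=\sum_vx_v(1+aq_v)=n(x)+a\tau$.
\end{proof}

Next, let $I$ be a maximum clique in $G$. For $i\in I$, the \emph{private set} $P_i$ consists of the vertices whose only non-neighbor in $I$ is $i$. These sets are pairwise disjoint, and $i\in P_i$. Let $B=V\setminus\bigcup_{i\in I}P_i$. The following facts are standard (see, for example, \cite{BCLLP,Fa}).

\begin{lem}\label{lem:clique}
Let $I$ be a maximum clique in a graph with weighting $x$. Then:
\begin{enumerate}
\item[(a)] each $P_i$ is independent, and $\nG(i)\subseteq P_i\cup B$;
\item[(b)] $\sum_{i\in I}\nd(i)\ge n(x)+x(B)$;
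\item[(c)] if $q\in\bR^V$ and $I$ minimizes $\sum_{i\in I}q_i$ among the maximum cliques, then $q_i\le q_v$ for every $i\in I$ and $v\in P_i$.
\end{enumerate}
\end{lem}

\begin{proof}
An edge inside $P_i$ would form a larger clique with $I\setminus\{i\}$. For $j\ne i$, all vertices of $P_j$ are adjacent to $i$. This proves (a). Every vertex has a non-neighbor in $I$, and the vertices of $B$ have at least two, which gives (b). For (c), note that replacing $i$ by any $v\in P_i$ gives a maximum clique again.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, we take $\ell=r$ and
\[
\Phi(\tau)=\begin{cases}2\tau-3\tau^2&\text{if }\tau\le1/3,\\ 1/3&\text{if }\tau\ge1/3,\end{cases}
\]
so $\Phi'(\tau)=2(1-3\tau)_+$. We will work with the following weighted statement.

\begin{thm}\label{thm:wmain}
Every weighting $x$ of a $K_{r+1}$-free graph satisfies
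\[
2n(x)-m(x)+\Phi(\tau_r(x))\le r.
\]
\end{thm}

Let us first see how the main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give every vertex weight $w=r/(n+k)$. The assumption on $k$ says that $wk\le1/3$. As $\Phi$ is nondecreasing, \eqref{eq:const} and Theorem~\ref{thm:wmain} give
\[
2w(n+k)-w^2\bigl(n^2-2e(G)+3k^2\bigr)\le r.
\]
Hence $n^2-2e(G)+3k^2\ge(n+k)^2/r$, which rearranges to the required bound.

Now let $k$ be an integer. For $k=0$ we take the Tur\'an graph, so assume that $k\ge1$. Write $n+k=N_1+\dots+N_r$, where the $N_i$ are integers that differ by at most one. Then $N_i\ge3k$ for every $i$. Take disjoint independent sets $X,Y_1,Y_2,Z_1,\dots,Z_r$ with
\[
|X|=|Y_1|=|Y_2|=k,\qquad |Z_i|=N_i-2k\ \text{ for } i\le2,\qquad |Z_i|=N_i\ \text{ for } i\ge3.
\]
Add all edges between consecutive sets in the cyclic order $X,Y_1,Z_2,Z_1,Y_2$. For $i\ge3$, also add all edges between $Z_i$ and its complement.

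The resulting graph $G$ has $n$ vertices, and is a blowup of the join of $C_5$ and $K_{r-2}$. This join is $K_{r+1}$-free and has chromatic number $r+1$. So $G$ is $K_{r+1}$-free, and since it contains $k$ disjoint copies of the join, $\tau_r(G)\ge k$. Each vertex of $X$ has $N_1+N_2-3k$ non-neighbors, and each vertex of $Y_i$ or $Z_i$ has $N_i$. Therefore
\[
n^2-2e(G)=\sum_{i=1}^rN_i^2-3k^2=(n+k)^2-2t_r(n+k)-3k^2,
\]
that is, $e(G)=t_r(n+k)-k(n-k)$.
\end{proof}

The proof of Theorem~\ref{thm:wmain} has two steps. We first show that the optimal transversals avoiding a fixed $r$-clique can only reach a small portion of each private set, even when they are all taken together. We then apply this to a carefully chosen clique at a maximum of $F$.

\subsection{Transversals that avoid a clique}

The next lemma is in the spirit of Hajnal's lemma \cite{H65} on the union and intersection of maximum cliques.

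\begin{lem}\label{lem:core}
Let $I$ be an $r$-clique in a $K_{r+1}$-free graph with weighting $x$, and let $i\in I$. Let $T_i$ be the set of those vertices of $P_i$ that lie in some optimal $r$-transversal disjoint from $I$. Then $x(T_i)\le x(B)$.
\end{lem}

\begin{proof}
Let $R_1,\dots,R_N$ be the optimal transversals disjoint from $I$, and fix an $r$-partition of each $G-R_j$ into independent sets. Every part contains exactly one vertex of $I$. Let $K_j$ be the part containing $i$, and set
\[
D_j=P_i\cap R_j,\qquad S_j=K_j\setminus P_i.
\]
As $K_j\subseteq\nG(i)$, we have $S_j\subseteq B$. The vertices of $P_i\setminus D_j$ are adjacent to all of $I\setminus\{i\}$, so they must lie in $K_j$. In particular,
\begin{equation}\label{eq:noedge}
\text{there is no edge between } S_j \text{ and } P_i\setminus D_j.
\end{equation}

The sets $D'_j=D_j\setminus(D_1\cup\dots\cup D_{j-1})$ partition $T_i$. Let $S'_j$ be the set of vertices in $S_j$ that have a neighbor in $D'_j$. Since $P_i$ is independent, so is $(K_j\setminus S'_j)\cup D'_j$. Thus $(R_j\setminus D'_j)\cup S'_j$ is also an $r$-transversal, and the optimality of $R_j$ gives $x(D'_j)\le x(S'_j)$.

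If $h<j$, then every vertex of $S'_j$ has a neighbor in $P_i\setminus D_h$, so by \eqref{eq:noedge} it is not in $S_h$. The sets $S'_j$ are therefore disjoint subsets of $B$, and
\[
x(T_i)=\sum_jx(D'_j)\le\sum_jx(S'_j)\le x(B).\qedhere
\]
\end{proof}

\subsection{Choosing the clique}

\begin{proof}[Proof of Theorem~\ref{thm:wmain}]
Suppose that the maximum of the function $F$ from \eqref{eq:F} is greater than $r$. We may assume that it is attained at a positive weighting $x$. Write $n=n(x)$, $\tau=\tau_r(x)$ and $a=(1-3\tau)_+$, and let $R$ and $q$ be given by Lemma~\ref{lem:kkt}. Then
\[
F(x)=n-a\tau+\Phi(\tau)=n+\min\{\tau,1/3\},
\]
so
\begin{equation}\label{eq:big}
n+\tau>r.
\end{equation}

Choose a maximum clique $I$ that minimizes $Q=\sum_{i\in I}q_i$. By Lemma~\ref{lem:clique}, the set $B$ is an $r$-transversal, and $n+x(B)\le|I|+aQ\le r+aQ$. Together with \eqref{eq:big}, this yields
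\begin{equation}\label{eq:B}
\tau\le x(B)<\tau+aQ.
\end{equation}
In particular, both $Q$ and $a$ are positive, so $\tau<1/3$ and $a=1-3\tau$. We will reach a contradiction by showing that $Q$ cannot be positive. As a start, a greedy argument shows that it is not too large.

\begin{claim}\label{cl:greedy}
We have $|I|=r$ and $Q\le1/2$.
\end{claim}

\begin{proof}
Let $V_1=V$. As long as $V_j$ is nonempty, pick a vertex $v_j\in V_j$ with $q_{v_j}$ smallest, and let $V_{j+1}$ be the set of neighbors of $v_j$ in $V_j$. The chosen vertices form a clique, so the process stops after some $h\le r$ steps. Let $s_j=x(V_j\setminus V_{j+1})$ for $j\le h$, and $s_j=0$ for $h<j\le r$. Then $\sum_js_j=n$, and the choice of the $v_j$ ensures that
\begin{equation}\label{eq:greedy}
\sum_{j\le h}s_jq_{v_j}\le\sum_vx_vq_v=\tau.
\end{equation}
For $j\le h$ we have $s_j\le\nd(v_j)=1+aq_{v_j}$, and so $(s_j-1)_+\le as_jq_{v_j}$. Now \eqref{eq:big} and \eqref{eq:greedy} give
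\[
\sum_{j=1}^r(1-s_j)_+=r-n+\sum_{j=1}^r(s_j-1)_+<\tau+a\tau=2\tau-3\tau^2\le\frac13.
\]
This means that $s_j>2/3$ for every $j\le r$. Hence $h=r$, the vertices $v_1,\dots,v_r$ form a maximum clique, and by \eqref{eq:greedy}, $Q\le\sum_jq_{v_j}\le3\tau/2\le1/2$.
\end{proof}

We can now apply Lemma~\ref{lem:core} to $I$. Let $C_i=P_i\setminus T_i$ and $C=\bigcup_{i\in I}C_i$. By Lemma~\ref{lem:clique}(a), we have $x(P_i)\ge\nd(i)-x(B)\ge1-x(B)$. So \eqref{eq:B} and Claim~\ref{cl:greedy} show that
\[
x(C_i)\ge1-2x(B)>1-2\tau-2aQ\ge1-2\tau-a=\tau
\]
for every $i\in I$. Using Lemma~\ref{lem:clique}(c) and $Q>0$, we get
\[
\bE\,x(R\cap C)=\sum_{i\in I}\sum_{v\in C_i}x_vq_v\ge\sum_{i\in I}q_i\,x(C_i)>\tau Q.
\]
On the other hand, the definition of $C$ says that $R$ can only meet $C$ if it also meets $I$. As $R$ always has weight $\tau$,
\[
\bE\,x(R\cap C)\le\tau\,\bP(R\cap I\ne\emptyset)\le\tau Q.
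\]
This contradiction completes the proof.
\end{proof}

\section{Graphs of arbitrary density}\label{sec:all}

This time we take $\Phi$ to be linear. Both inequalities of Theorem~\ref{thm:all} come from the following statement.

\begin{thm}\label{thm:wall}
Let $\ell\ge r\ge2$, and suppose that $1<\lambda\le\sqrt2$ satisfies $(\lambda^2-1)r\le(2-\lambda)\ell$. Then every weighting $x$ of a $K_{r+1}$-free graph satisfies
\[
2n(x)-m(x)+2(\lambda-1)\tau_\ell(x)\le r.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:profile}]
Give every vertex weight $r/(n+(\lambda-1)\tau_\ell(G))$. Then \eqref{eq:const} and Theorem~\ref{thm:wall} show that
\[
n^2-2e(G)\ge\frac1r\bigl(n+(\lambda-1)\tau_\ell(G)\bigr)^2.
\]
We may take $\lambda=\sqrt2$ if $\ell\ge(1+1/\sqrt2)r$, and $\lambda=(\sqrt{13}-1)/2$ if $\ell=r$.

For the sharpness, fix $r$, $\ell$ and an integer $0\le j\le r/2$, and let $N\to\infty$. There are triangle-free graphs on $(\sqrt2+o(1))N$ vertices with independence number $o(N)$ \cite{E59}. Their neighborhoods are independent, so they have $o(N^2)$ edges. Let $G_j$ be the join of $j$ such graphs and $r-2j$ independent sets of size $(1+o(1))N$. Then $G_j$ is $K_{r+1}$-free, and up to lower order terms,
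\[
n=(r-2j+\sqrt2j)N,\qquad \tau_\ell(G_j)=\sqrt2jN,\qquad n^2-2e(G_j)=rN^2.
\]
So both sides of \eqref{eq:all} are $(r+o(1))N^2$. The case $j=1$ shows that the constant cannot be increased.

A graph of deficiency $t$ has $r(n^2-2e(G))=n^2+2rt$, so the upper bound in the corollary follows from \eqref{eq:all}. The graphs $G_j$ attain this bound asymptotically, and $\tau_\ell(G_j)/n$ tends to $\sqrt2j/(r-2j+\sqrt2j)$. As $j$ goes from $0$ to $\lfloor r/2\rfloor$, these limits increase from $0$ to $1-O(1/r)$ in steps of size $O(1/r)$. Since $g_{r,\ell}(n,t)$ is nondecreasing in $t$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $a=\lambda-1$ and $\Phi(\tau)=2a\tau$, and note that $0<a<1/2$. We may assume that $x$ is a positive weighting of a nonempty graph, and that it maximizes $F$. Write $n=n(x)$ and $\tau=\tau_\ell(x)$, and let $R$ and $q$ be given by Lemma~\ref{lem:kkt}. Then
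\[
F(x)=m(x)=n+a\tau.
\]
For each outcome of $R$, we fix a partition of $G-R$ into $\ell$ independent sets.

\begin{claim}\label{cl:ind}
Every independent set has weight at most $1$.
\end{claim}

\begin{proof}
Suppose that $A$ is independent and $x(A)>1$. Consider any outcome of $R$, and let $b=x(A\cap R)$. If $K$ is a part of $G-R$, then $(R\setminus A)\cup(K\setminus A)$ is also an $\ell$-transversal, because $A$ can take the place of $K$. So every part satisfies $x(K\setminus A)\ge b$.

If $A\subseteq R$, then all $\ell$ parts have weight greater than $1$, so $n>r+\tau$. But then $n^2>rn+r\tau\ge r\,m(x)$, contradicting Theorem~\ref{thm:ms}. So $A\setminus R$ is nonempty. Take any $v\in A\setminus R$, and let $K$ be its part. Then
\[
1+aq_v=\nd(v)\ge x(A)+x(K\setminus A)>1+b.
\]
Hence $q_v>b/a$. In particular, $b<a$, so $x(A\setminus R)>1-a>a$, and
\[
\bE\,x(A\cap R)=\sum_{v\in A}x_vq_v>x(A\setminus R)\cdot\frac ba\ge b.
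\]
We have shown that the random variable $x(A\cap R)$ is always smaller than its mean, which is impossible.
\end{proof}

Choose a maximum clique $I$ that minimizes $\sum_{i\in I}q_i$, let $P=\bigcup_{i\in I}P_i$, and define
\[
U=\bE\,x(P\setminus R),\qquad X=\bE\,x(P\cap R),\qquad Y=\bE\,x\bigl(V\setminus(P\cup R)\bigr).
\]
Then $x(P)=U+X$, $n-\tau=U+Y$ and $n\ge U+X+Y$. The additional parts come into play in the next claim.

\begin{claim}\label{cl:swap}
We have $\ell X\le rY$.
\end{claim}

\begin{proof}
Consider any outcome of $R$, and number the parts $K_1,\dots,K_\ell$ of $G-R$ so that $x(K_j\setminus P)$ is nondecreasing in $j$. As $P$ is a union of at most $r$ independent sets, it can take the place of the first $r$ parts. In other words, $(R\cup K_1\cup\dots\cup K_r)\setminus P$ is an $\ell$-transversal. Since $R$ is optimal,
\[
x(P\cap R)\le\sum_{j=1}^rx(K_j\setminus P)\le\frac r\ell\,x\bigl(V\setminus(P\cup R)\bigr).
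\]
The claim follows by taking expectations.
\end{proof}

By Claim~\ref{cl:ind} and Lemma~\ref{lem:clique}(c),
\[
\sum_{i\in I}(1-q_i)\ge\sum_{i\in I}x(P_i)(1-q_i)\ge\sum_{v\in P}x_v(1-q_v)=U.
\]
We also have $\nd(i)=\lambda-a(1-q_i)$ and $|I|\le r$, so Lemma~\ref{lem:clique}(b) gives
\[
\lambda r-aU\ge\sum_{i\in I}\nd(i)\ge2n-x(P)=2n-U-X.
\]
Finally, $F(x)=\lambda n-a(U+Y)$. Putting these together, we obtain
\begin{align*}
\lambda\bigl(r-F(x)\bigr)&\ge2n-U-X+aU-\lambda^2n+\lambda a(U+Y)\\
&=(2-\lambda^2)(n-U)-X+(\lambda^2-\lambda)Y\\
&\ge(2-\lambda)Y-(\lambda^2-1)X,
\end{align*}
where the last step uses $\lambda^2\le2$ and $n-U\ge X+Y$. The right-hand side is nonnegative by Claim~\ref{cl:swap} and our assumption on $\lambda$, so $F(x)\le r$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The extremal examples for Theorem~\ref{thm:all} gain nothing from the additional parts, and we believe that these are only needed because of our proof.

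\begin{conj}\label{conj}
Inequality \eqref{eq:all} also holds for $\ell=r$.
\end{conj}

As $\tau_r(G)\le n$, the conjecture holds for every graph with $r(n^2-2e(G))\ge n(n+\tau_r(G))$. This includes all graphs of average degree greater than $\frac{3r-4}{3r-1}n$ by Theorem~\ref{thm:main}, and all regular graphs by Lemma~\ref{lem:clique}. It also includes the case $r=2$, where we can apply Lemma~\ref{lem:clique} to an edge whose endpoints have degree sum at least $4e(G)/n$.

\medskip

For fixed $r$, it is not clear what the extremal graphs look like between the pentagonal graphs of Section~\ref{sec:main} and the Ramsey--Tur\'an graphs of Section~\ref{sec:all}. A natural guess is that the pentagon is first replaced by larger and larger Andr\'asfai graphs, and that joins of several triangle-free graphs take over later.

\medskip

We would also like to know the sharp analog of Theorem~\ref{thm:all} for edge deletions. F\"uredi's theorem \cite{F15} makes a graph of deficiency $t$ into an $r$-partite graph by deleting at most $t$ edges, and Hu, Lidick\'y, Martins, Norin and Volec \cite{HLMNV} improved this for some values of $r$. Suitable joins of balanced pentagon blowups and independent sets require $4t/5$ deletions. Lemma~\ref{lem:kkt} has a direct counterpart for edges, but we could not use it to show that $4t/5$ deletions are always enough.

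\begin{thebibliography}{99}

\bibitem{AKP} A.~Abiad, H.~Kumar and S.~Pragada, Localization of the Caro--Wei bound and its applications to bipartiteness, preprint.

\bibitem{A62} B.~Andr\'asfai, \"Uber ein Extremalproblem der Graphentheorie, \emph{Acta Math. Acad. Sci. Hungar.} 13 (1962), 443--455.

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BCLLP} J.~Balogh, F.~C.~Clemen, M.~Lavrov, B.~Lidick\'y and F.~Pfender, Making $K_{r+1}$-free graphs $r$-partite, \emph{Combin. Probab. Comput.} 30 (2021), 609--618.

\bibitem{B81} A.~E.~Brouwer, Some lotto numbers from an extension of Tur\'an's theorem, Report ZW 152, Mathematisch Centrum, Amsterdam, 1981.

\bibitem{E59} P.~Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

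\bibitem{E67} P.~Erd\H{o}s, Some recent results on extremal problems in graph theory, in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 117--123.

\bibitem{EGS} P.~Erd\H{o}s, E.~Gy\H{o}ri and M.~Simonovits, How many edges should be deleted to make a triangle-free graph bipartite?, in \emph{Sets, Graphs and Numbers}, Colloq. Math. Soc. J\'anos Bolyai 60, 1992, 239--263.

\bibitem{ES} P.~Erd\H{o}s and V.~T.~S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 395--404.

\bibitem{Fa} S.~Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} 21 (1978), 269--274.

\bibitem{F15} Z.~F\"uredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity, \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.

\bibitem{H65} A.~Hajnal, A theorem on $k$-saturated graphs, \emph{Canad. J. Math.} 17 (1965), 720--724.

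\bibitem{HLMNV} P.~Hu, B.~Lidick\'y, T.~Martins, S.~Norin and J.~Volec, Large multipartite subgraphs in $H$-free graphs, in \emph{Extended Abstracts EuroComb 2021}, Birkh\"auser, 2021.

\bibitem{KP} T.~Kelly and L.~Postle, Improving the Caro--Wei bound and applications to Tur\'an stability, arXiv:2407.17363.

\bibitem{KRS} D.~Kor\'andi, A.~Roberts and A.~Scott, Exact stability for Tur\'an's Theorem, \emph{Adv. Comb.} 2021:9.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{PSS} K.~Popielarz, J.~Sahasrabudhe and R.~Snyder, A stability theorem for maximal $K_{r+1}$-free graphs, \emph{J. Combin. Theory Ser. B} 132 (2018), 236--257.

\bibitem{RWWY} S.~Ren, J.~Wang, S.~Wang and W.~Yang, Extremal triangle-free graphs with chromatic number at least four, arXiv:2404.07486.

\bibitem{S68} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

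\bibitem{T} P.~Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{W26} Y.~Wang, Extremal gaps for identifying vertex covers and weighted Tur\'an stability, arXiv:2608.19455.

\end{thebibliography}

\end{document}
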